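# Composable Mechanisms for Subadditive Bidders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Syrgkanis and Tardos proved that $(\lambda,\mu)$-smooth mechanisms remain $(\lambda,\mu)$-smooth when run simultaneously, provided that valuations are fractionally subadditive across mechanisms. For subadditive valuations their argument loses a factor $H_m\approx\ln m$, where $m$ is the number of mechanisms. We replace this loss by an absolute constant for every mechanism that is *separably* smooth, meaning that a player's deviation depends on the other players' valuations only through the optimal allocation. The standard smoothness proofs for auctions have this form. The composition is $(\lambda/6,3\mu)$-smooth, and its correlated and Bayes-Nash equilibria achieve a $\lambda/(12\max\{1,\mu\})$ fraction of the optimal welfare.

We also determine what smoothness guarantees without separability. We prove a composition theorem for arbitrary monotone valuations, governed by their convex closure, and show that it is tight for every set function and every $\lambda\in(0,1)$. For subadditive bidders the worst-case efficiency of $m$ simultaneous $(\lambda,1)$-smooth mechanisms is $(1+o(1))\ln\frac1{1-\lambda}/\ln m$. A constant loss therefore requires some condition beyond smoothness.

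## 1 Introduction

A buyer who takes part in many independently run mechanisms cares about the combination of her outcomes. The composition theorem of Syrgkanis and Tardos [17] makes such a market tractable: one verifies smoothness for each mechanism alone, and the same efficiency guarantee holds for the whole market. The theorem assumes fractionally subadditive (XOS) valuations. The weaker and more natural assumption that outcomes are not complements is subadditivity, and under it the guarantee decays with the size of the market. This paper addresses the following question.

> *When does the smoothness of individual mechanisms give subadditive bidders a guarantee that is independent of the number of mechanisms?*

### Our Results

**Subadditive Composition.** We call a mechanism separably smooth if each player's deviation is a function of her own valuation, her own action and the optimal allocation. Our main result (Theorem 5.1) is that such mechanisms compose under subadditive valuations with a constant loss. The constant does not depend on $m$, on the number of players, or on $\lambda$ and $\mu$. The mechanisms may have arbitrary action spaces and payment rules, and may all be different. Every smooth mechanism with $d$ participants is separably smooth at the cost of a factor $d$ in $\mu$.

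**The Exact Power of Smoothness.** For a set function $f$, let $\rho_\lambda(f)$ be the smallest fraction of the total value that is retained by a random set containing each element with probability $\lambda$. We show that $(\lambda,\mu)$-smooth mechanisms compose into a $(\rho_\lambda,\mu)$-smooth mechanism (Theorem 5.4), which contains the theorem of [17]. We then show that $\rho_\lambda(f)$ cannot be improved for any $f$ (Theorem 6.1). In particular, XOS is exactly the class of set functions for which smoothness composes without loss.

For subadditive bidders and $\mu=1$, the guaranteed fractions of the optimal welfare are as follows.

| Each mechanism is | From [17] | This paper |
|---|---|---|
| separably smooth | $\lambda/H_m$ | $\lambda/12$ |
| smooth, with at most $d$ participants | $\lambda/H_m$ | $\lambda/(12d)$ |
| smooth | $\lambda/H_m$ | $(1+o(1))\ln\frac1{1-\lambda}/\ln m$, tight |

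**No-overbidding and Budgets.** The main theorem extends to weakly smooth mechanisms and to budget-constrained bidders.

**Applications.** We obtain a constant price of anarchy for subadditive bidders in any market that mixes item, position, multi-unit and bandwidth auctions. We have not optimized the constant 12. It is smaller than $H_m$ only for $m$ above roughly $10^5$, so the gain is asymptotic. The bound of Theorem 5.4 is at least $\lambda/H_m$ for every $m$.

### Related Work

The framework is that of [17]; see [16] for a survey. The factor $H_m$ comes from approximating a subadditive function by an XOS function [1]. As far as we know, it has remained the best bound for general smooth mechanisms. Feige et al. [10] proved a composition theorem for MPH-$k$ valuations, whose parameter Theorem 5.4 recovers for set functions. Hoefer, Kesselheim and Kodric [13] connect composition to the correlation gap, in a different model where mechanisms are randomly unavailable.

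The closest work is by Feldman, Fu, Gravin and Lucier [11], who proved bounds of 2 and 4 on the price of anarchy of simultaneous first-price and second-price auctions with subadditive bidders. The bound of 2 is tight [2]. The same bound holds for proportional allocation [3] and for all-pay auctions; see Kroll, Schäfer and Tsikiridis [14], who also treat budgets. These results rely on the allocation and payment rules of a particular format. We borrow from [11] the idea of comparing prices with an independent copy of themselves.

Dütting, Kesselheim and Lucier [8] used a zero-sum game and a telescoping argument to obtain $O(\log\log m)$-approximate posted prices for subadditive buyers. Our use of minimax, and our idea of concentrating on what earlier samples missed, are related to theirs. Correa and Cristi [4] gave a constant-factor prophet inequality in the same setting. Neither result concerns equilibria of given mechanisms.

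Separability relaxes the semi-smoothness of Lucier and Paes Leme [15]. Splitting a smoothness bound into individual prices that are covered by revenue is familiar from [7, 12], and deviations that depend on the distribution of play appear in [6, 11].

## 2 Composition Framework

There are $n$ players and $m$ mechanisms. Mechanism $\mathcal M_j$ has a feasible set $\mathcal X^j\subseteq\times_i\mathcal X_i^j$. It maps an action profile $a^j$ to an allocation $X^j(a^j)$ and payments $P_i^j(a^j)\ge0$. Its revenue is $R^j(a^j)=\sum_iP_i^j(a^j)$. A mechanism may use random coins that are independent of those of the other mechanisms.

In the simultaneous composition, player $i$ chooses an action in every mechanism. She has a valuation $v_i:\times_j\mathcal X_i^j\to\mathbb R_+$, and her utility $u_i^{v_i}$ is her value minus her total payment. Players may withdraw and pay nothing. We write $R(a)=\sum_jR^j(a^j)$ for the total revenue and $\mathrm{OPT}(v)$ for the optimal welfare. For a nonnegative vector $w$ we write $|w|=\sum_jw_j$ and $w(S)=\sum_{j\in S}w_j$. Throughout, $0<\lambda\le1$.

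**Definition 2.1 (Smooth Mechanism [17]).** A mechanism is $(\lambda,\mu)$-smooth for valuation classes $(\mathcal V_i)$ if there are randomized actions $\sigma_i(v,a_i)$ such that, for all $v\in\times_i\mathcal V_i$ and all action profiles $a$,
$$\sum_iu_i^{v_i}(\sigma_i(v,a_i),a_{-i})\ge\lambda\,\mathrm{OPT}(v)-\mu R(a).$$

**Theorem 2.2 ([17, Theorems 4.2 and 4.3]).** *In a $(\lambda,\mu)$-smooth mechanism, every correlated equilibrium, and every mixed Bayes-Nash equilibrium with independent valuations, achieves at least a $\lambda/\max\{1,\mu\}$ fraction of the expected optimal welfare.*

Below, *equilibrium* refers to either of these two concepts.

## 3 Valuations Across Mechanisms

In this section we fix a player and omit her index. As in [17], each of her allocation spaces contains an empty outcome $\bot_j$, and $v(\bot_1,\dots,\bot_m)=0$. The vector $x_S$ agrees with $x$ on $S$ and is empty elsewhere. The valuation is *set-monotone* if $v(x_S)\le v(x_{S'})$ whenever $S\subseteq S'$. We call it *subadditive* if, in addition, $v(x_{S\cup S'})\le v(x_S)+v(x_{S'})$ for all $x,S,S'$. Neither condition restricts complementarities inside a single mechanism.

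A target allocation $x$ *induces* the set function $f(S)=v(x_S)$ on the ground set $J=\{j:x^j\ne\bot_j\}$. Its multilinear extension $F(p)$ is the expected value of $f$ on a set that contains each $j\in J$ independently with probability $p_j$. The function $F$ is nondecreasing when $f$ is monotone.

Any composition theorem must relate $v$ to the classes $\mathcal V^j$ for which the mechanisms are smooth. We use the following condition.

**Definition 3.1 (Admissible).** A set-monotone valuation $v$ is admissible for $(\mathcal V^j)$ if, for every target $x$, there are *progress functions* $g_j$, mapping the player's allocations in $\mathcal M_j$ to $[0,1]$, such that:

1. $wg_j\in\mathcal V^j$ for all $w\ge0$;
2. $g_j(x^j)=1$ for $j\in J$, and $g_j\equiv0$ for $j\notin J$;
3. $v(y)\ge F\big((g_j(y^j))_{j\in J}\big)$ for all $y$.

**Lemma 3.2.** *A set-monotone valuation $v$ is admissible if, for each $j$, one of the following holds.*

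*(a) $\mathcal V^j$ contains the zero valuation and all single-minded valuations $w\mathbf 1[y=z]$ with $z\ne\bot_j$.*

*(b) The allocations are partially ordered with least element $\bot_j$, $v$ is monotone in coordinate $j$, and $\mathcal V^j$ contains all monotone valuations vanishing at $\bot_j$.*

*(c) The allocations form a real or integer interval starting at $\bot_j=0$, $v$ is nondecreasing and concave in coordinate $j$, and $\mathcal V^j$ contains all nondecreasing concave valuations vanishing at $0$.*

Case (a) is the setting in which [17] obtains the factor $H_m$. Proofs omitted from this section are in the Appendix. The next lemma is a standard coupling; compare [9].

**Lemma 3.3 (Covering).** *Let $f$ be monotone and subadditive, and let $p^1,\dots,p^T\in[0,1]^J$. If $\sum_tp_j^t\ge1$ for every $j\in G$, then $\sum_tF(p^t)\ge f(G)$.*

*Proof.* For each $j$, lay arcs of lengths $p_j^1,\dots,p_j^T$ end to end around a circle of length 1. Choose a uniform point of the circle, independently for each $j$. Let $S^t$ contain $j$ if its point lies in its $t$-th arc. Then $\mathbb Ef(S^t)=F(p^t)$, and $G\subseteq\bigcup_tS^t$ almost surely. Monotonicity and subadditivity give the claim. ∎

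For mechanisms that are not separable, the relevant quantity is the convex closure of $f$ at $(\lambda,\dots,\lambda)$.

**Definition 3.4 (Retention).** For monotone $f$ with $f(\emptyset)=0$, let $f^-(\lambda)$ be the minimum of $\mathbb Ef(S)$ over random sets $S\subseteq J$ with $\Pr[j\in S]\ge\lambda$ for all $j$. If $f(J)>0$, put $\rho_\lambda(f)=f^-(\lambda)/f(J)$.

By discarding elements at random, we may take the marginals to be exactly $\lambda$. Linear programming duality gives
$$f^-(\lambda)=\max\{\alpha+\lambda|w|:\ \alpha\in\mathbb R,\ w\ge0,\ \alpha+w(S)\le f(S)\text{ for all }S\subseteq J\}.\tag{1}$$

**Theorem 3.5.** *Let $\lambda\in(0,1)$, and let $f$ be monotone with $f(\emptyset)=0<f(J)$ and $|J|\le m$.*

*(a) We have $\rho_\lambda(f)\le\lambda$. Equality holds if and only if some $w\ge0$ satisfies $|w|=f(J)$ and $w(S)\le f(S)$ for all $S$.*

*(b) If $f$ is subadditive, then $\rho_\lambda(f)\ge\lambda/H_m$, and $\rho_\lambda(f)\ge(1-m(1-\lambda)^k)/k$ for every integer $k\ge1$.*

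*(c) For fixed $\lambda$ and $m\to\infty$, the infimum of $\rho_\lambda(f)$ over subadditive $f$ is $(1+o(1))\ln\frac1{1-\lambda}/\ln m$.*

## 4 Separably Smooth Mechanisms

In this section we consider one mechanism and write $h_i$ for valuations of its outcomes.

**Definition 4.1 (Separably Smooth Mechanism).** A mechanism is separably $(\lambda,\mu)$-smooth if there are randomized actions $\sigma_i(h_i,x,a_i)$ such that, for every $h\in\times_i\mathcal V_i$, every allocation $x$ that is optimal for $h$, and every $a$,
$$\sum_iu_i^{h_i}(\sigma_i(h_i,x,a_i),a_{-i})\ge\lambda\,\mathrm{OPT}(h)-\mu R(a).$$

A smoothness proof usually fixes an optimal allocation and lets each player bid for her share of it, according to her own value for that share. Every such proof establishes Definition 4.1.

The next lemma needs no knowledge of the deviations. A *non-participant* is a player who always receives the empty outcome and pays nothing.

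**Lemma 4.2.** *A $(\lambda,\mu)$-smooth mechanism with at most $d$ participants, whose valuation classes contain zero, is separably $(\lambda,d\mu)$-smooth.*

*Proof.* Let participant $i$ use her deviation for the profile in which she has valuation $h_i$ and all others have valuation zero. In that profile the other players have nonpositive utilities. So her own utility is at least $\lambda h_i(x_i)-\mu R(a)$. Sum over the participants. ∎

Separability yields a price for each player that is valid at every scale of her valuation.

**Lemma 4.3 (Prices).** *Fix a separably $(\lambda,\mu)$-smooth mechanism, a feasible allocation $x$ and an action profile $a$. For each $i$, let $g_i:\mathcal X_i\to[0,1]$ be maximized at $x_i$, with $wg_i\in\mathcal V_i$ for all $w\ge0$. When player $i$ alone switches to $\sigma_i(wg_i,x,a_i)$, let $\pi_i(w)$ be the expected value of $g_i$ and let $c_i(w)$ be her expected payment. Then there are $\tau_i\ge0$ with $\sum_i\tau_i\le\mu R(a)$ and*
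$$w\pi_i(w)-c_i(w)\ge\lambda wg_i(x_i)-\tau_i\qquad\text{for all }i\text{ and all }w\ge0.\tag{2}$$

*Proof.* Put $D_i(w)=\lambda wg_i(x_i)-w\pi_i(w)+c_i(w)$ and $\tau_i=\sup_{w\ge0}D_i(w)$. Then $\tau_i\ge D_i(0)\ge0$. For any weights $(w_i)$, the allocation $x$ is optimal for the profile $(w_ig_i)$, so $\sum_iD_i(w_i)\le\mu R(a)$. The $i$-th term depends on $w_i$ alone, so we may take the supremum in each term separately. ∎

## 5 Composition Theorems

**Separably Smooth Mechanisms.** We now state the main result.

**Theorem 5.1 (Subadditive Composition).** *Let each $\mathcal M_j$ be separably $(\lambda,\mu)$-smooth for $(\mathcal V_i^j)_i$, and let the players' valuations be subadditive and admissible. For every integer $T>1/\lambda$ and every $\delta\in(0,\frac1{2T})$, the simultaneous composition is separably*
$$\left(\frac1{2T}-\delta,\ \frac{\lambda T+1}{\lambda T-1}\,\mu\right)\text{-smooth}.$$
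*In particular, it is $(\lambda/6,3\mu)$-smooth. Every equilibrium achieves at least a $\frac{\lambda}{12\max\{1,\mu\}}$ fraction of the expected optimal welfare.*

It is not enough to bid against a copy of the prices, as in [11]. By (2), a player who acts on a weight $w$ of order $\tau/\lambda$ makes progress of order $\lambda$. She may instead make full progress and pay almost $w$. These expensive events can be correlated across mechanisms so that they add little value.

To control them, we simulate $T$ rounds of play and abandon a mechanism once it has supplied one unit of progress. The rounds together still cover the target, while each weight is paid at most twice. The deviation is taken from a single simulated round.

**Lemma 5.2 (Bidding).** *Let $f$ be monotone and subadditive on $J$, with $f(\emptyset)=0$. Let $T>1/\lambda$ be an integer, $\gamma=2/(\lambda T-1)$ and $\delta>0$. There is a finitely supported random vector $w\in\mathbb R_+^J$, always satisfying $|w|\le f(J)/2$, with the following property. For all $\tau\in\mathbb R_+^J$ and all functions $\pi_j:\mathbb R_+\to[0,1]$ such that*
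$$z\,\pi_j(z)\ge\lambda z-\tau_j\qquad\text{for all }j\in J\text{ and }z\ge0,\tag{3}$$
*writing $\pi(w)=(\pi_j(w_j))_{j\in J}$, we have*
$$\mathbb E\Big[F(\pi(w))-\sum_jw_j\pi_j(w_j)\Big]\ge\Big(\frac1{2T}-\delta\Big)f(J)-\gamma|\tau|.$$

*Proof.* If $f(J)=0$, take $w=0$. Otherwise rescale so that $f(J)=1$.

*Step 1: a zero-sum game.* Call a pair $\omega=(\tau,\pi)$ satisfying (3) a *state*, and define
$$\Phi(w,\omega)=F(\pi(w))-\sum_jw_j\pi_j(w_j)+\gamma|\tau|.$$
Let $\eta=\delta/(2|J|)$. Let $W$ be the finite set of nonnegative vectors $w$ with $|w|\le1/2$ whose entries are multiples of $\eta$. We seek a distribution on $W$ with $\mathbb E\,\Phi(w,\omega)\ge\frac1{2T}-\delta$ for every state $\omega$.

Each state imposes a closed condition on the compact simplex of distributions on $W$. It therefore suffices to treat finitely many states. By von Neumann's minimax theorem, it then suffices to fix a distribution $\mathcal D$ on these states and to find a random $w\in W$, independent of $\omega\sim\mathcal D$, with $\mathbb E\,\Phi(w,\omega)\ge\frac1{2T}-\delta$.

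*Step 2: the simulation.* Draw $2T$ independent states $\omega^1,\dots,\omega^T,\tilde\omega^1,\dots,\tilde\omega^T$ from $\mathcal D$. Put
$$b_j=\sum_t\tau_j^t,\qquad\tilde b_j=\sum_t\tilde\tau_j^t,\qquad G=\{j:b_j\le\tilde b_j\}.$$
The set $\{j:\tilde b_j\le b_j\}$ has the same distribution as $G$, and the union of the two is $J$. Hence
$$\mathbb Ef(G)\ge1/2.\tag{4}$$
Let $z_j$ be the least multiple of $\eta$ that is strictly greater than $\tilde b_j/(\lambda T-1)$. Then
$$2\,\mathbb E|z|\le T\gamma\,\mathbb E_{\mathcal D}|\tau|+\delta.\tag{5}$$
If $|z|>1/2$, set $w^1=\dots=w^T=0$. Otherwise call round $t$ *active* for $j$ if $\sum_{s<t}\pi_j^s(z_j)<1$. Set $w_j^t=z_j$ in active rounds and $w_j^t=0$ in the others.

In both cases $w^t\in W$. The vector $w^t$ is determined by $\tilde\omega^1,\dots,\tilde\omega^T$ and $\omega^1,\dots,\omega^{t-1}$, so it is independent of $\omega^t$.

*Step 3: a pointwise bound.* We claim that every realization satisfies
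$$\sum_{t=1}^T\Big(F(\pi^t(w^t))-\sum_jw_j^t\pi_j^t(w_j^t)\Big)\ge f(G)-2|z|.\tag{6}$$
If $|z|>1/2$, the left side is nonnegative and the right side is negative. So assume $|z|\le1/2$. Let $p_j^t=\pi_j^t(z_j)$ if round $t$ is active for $j$, and let $p_j^t=0$ otherwise.

The active rounds for $j$ form an initial segment. Those before the last one contribute less than 1 to $\sum_tp_j^t$, and the last contributes at most 1. Thus
$$\sum_t\sum_jw_j^t\pi_j^t(w_j^t)=\sum_jz_j\sum_tp_j^t\le2|z|.$$

Now let $j\in G$. If some round is inactive for $j$, then $\sum_tp_j^t\ge1$ by the definition of the first such round. If all rounds are active, then (3) and $z_j>b_j/(\lambda T-1)$ give
$$\sum_tp_j^t\ge\lambda T-\frac{b_j}{z_j}\ge1.$$
Since $\pi^t(w^t)\ge p^t$ coordinatewise, Lemma 3.3 yields $\sum_tF(\pi^t(w^t))\ge f(G)$. This proves (6).

*Step 4: averaging.* Add $\gamma\sum_t|\tau^t|$ to both sides of (6) and take expectations. By (4) and (5),
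$$\sum_{t=1}^T\mathbb E\,\Phi(w^t,\omega^t)\ge\frac12-\delta.$$
Some $t$ therefore has $\mathbb E\,\Phi(w^t,\omega^t)\ge\frac1{2T}-\delta$. This $w^t$ is the vector required in Step 1. ∎

*Proof of Theorem 5.1.* Fix $v$ and an optimal allocation $x$. Let $f_i$ be the set function on $J_i$ induced by $v_i$ and $x_i$. Let $F_i$ be its multilinear extension, and let $g_{ij}$ be the progress functions. Note that $f_i(J_i)=v_i(x_i)$.

Player $i$ draws a vector $w_i$ from Lemma 5.2 applied to $f_i$, and sets $w_{ij}=0$ for $j\notin J_i$. Given $w_i$, she plays $\sigma_{ij}(w_{ij}g_{ij},x^j,a_i^j)$ independently in each mechanism $j$. This deviation, denoted $\sigma_i$, depends only on $v_i$, $x$ and $a_i$.

Fix $a$. Apply Lemma 4.3 in each mechanism $j$, with allocation $x^j$ and functions $(g_{ij})_i$. We obtain $\pi_{ij}$, $c_{ij}$ and $\tau_{ij}$ with
$$\sum_{i,j}\tau_{ij}\le\mu R(a).\tag{7}$$
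Payments are nonnegative, so (2) implies (3) for each $j\in J_i$. It also gives $c_{ij}(w)\le w\pi_{ij}(w)+\tau_{ij}$ for every $j$ and $w$.

Conditional on $w_i$, the outcomes $y^j$ that player $i$ receives under her deviation are independent. Admissibility and the multilinearity of $F_i$ give
$$\mathbb E[v_i(y)\mid w_i]\ge\mathbb E\big[F_i\big((g_{ij}(y^j))_{j\in J_i}\big)\mid w_i\big]=F_i\big((\pi_{ij}(w_{ij}))_{j\in J_i}\big).$$
Her conditional expected payment is at most $\sum_{j\in J_i}w_{ij}\pi_{ij}(w_{ij})+\sum_j\tau_{ij}$. By Lemma 5.2,
$$u_i^{v_i}(\sigma_i,a_{-i})\ge\Big(\frac1{2T}-\delta\Big)v_i(x_i)-(1+\gamma)\sum_j\tau_{ij}.$$
Sum over $i$ and use (7). Since $1+\gamma=\frac{\lambda T+1}{\lambda T-1}$, the first claim follows.

Now take $T=\lceil2/\lambda\rceil$, so that $r=\lambda T$ lies in $[2,3)$. Then $\frac1{2T}>\frac\lambda6$ and $1+\gamma\le3$, which gives $(\lambda/6,3\mu)$-smoothness. Finally, Theorem 2.2 with $\delta\to0$ bounds the efficiency from below by
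$$\frac{\lambda}{2\max\{1,\mu\}}\cdot\frac{r-1}{r(r+1)}\ge\frac{\lambda}{12\max\{1,\mu\}}.$$
The last inequality is equivalent to $(r-2)(r-3)\le0$. ∎

Lemma 4.2 now gives a bound for mechanisms that are only known to be smooth.

**Corollary 5.3.** *Suppose that each mechanism is $(\lambda,\mu)$-smooth and has at most $d$ participants, and that valuations are subadditive and admissible. Then every equilibrium has efficiency at least $\lambda/(12\max\{1,d\mu\})$, for any number of players and mechanisms.*

**Arbitrary Smooth Mechanisms.** The next theorem follows the proof of [17, Theorem 5.1], with affine lower bounds on the valuations in place of additive ones. Its interest is that Section 6 shows it to be exact.

**Theorem 5.4 (Composition for Arbitrary Valuations).** *Let each $\mathcal M_j$ be $(\lambda,\mu)$-smooth for $(\mathcal V_i^j)_i$. Fix $v$ and an optimal allocation $x$. Suppose that $\alpha_i\in\mathbb R$ and $h_{ij}\in\mathcal V_i^j$ satisfy $\alpha_i+\sum_jh_{ij}(y^j)\le v_i(y)$ for all $i$ and $y$. Then there are deviations $\sigma_i(v,a_i)$ such that, for all $a$,*
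$$\sum_iu_i^{v_i}(\sigma_i(v,a_i),a_{-i})\ge\sum_i\Big(\alpha_i+\lambda\sum_jh_{ij}(x_i^j)\Big)-\mu R(a).$$
*In particular, if valuations are admissible and every nonzero induced set function $f$ has $\rho_\lambda(f)\ge\rho$, then the composition is $(\rho,\mu)$-smooth.*

*Proof.* In mechanism $j$, let each player use her deviation for the profile $(h_{ij})_i$. The utility of player $i$ is at least $\alpha_i$ plus the sum of her utilities in the individual mechanisms, measured by the $h_{ij}$. The optimum of mechanism $j$ for this profile is at least $\sum_ih_{ij}(x_i^j)$. Adding the $m$ smoothness inequalities proves the first claim.

For the second, let $(\alpha_i,w_i)$ attain (1) for the function $f_i$ induced by $x_i$. Put $h_{ij}=w_{ij}g_{ij}$, with $w_{ij}=0$ outside $J_i$. Averaging the constraints of (1) over a product distribution gives
$$\alpha_i+\sum_jw_{ij}g_{ij}(y^j)\le F_i\big((g_{ij}(y^j))_{j\in J_i}\big)\le v_i(y).$$
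Also $\alpha_i+\lambda\sum_jh_{ij}(x_i^j)=f_i^-(\lambda)\ge\rho\,v_i(x_i)$. ∎

The XOS theorem of [17] is the case $\alpha_i=0$. An MPH-$k$ set function is bounded below, with equality at $J$, by a nonnegative combination of indicators $\mathbf 1[e\subseteq S]$ with $|e|\le k$. A union bound then gives $\rho_\lambda\ge1-k(1-\lambda)$, the parameter of [10].

## 6 Limits of Composition

Smoothness bounds only the sum of the deviation utilities. A mechanism can therefore serve a $\lambda$ fraction of a large population and let an opponent choose which fraction. By correlating these choices across mechanisms, the opponent can leave every bidder with a bundle of low value.

**Theorem 6.1.** *Let $\lambda\in(0,1)$ and $\varepsilon>0$, and let $f$ be monotone on $[m]$ with $f(\emptyset)=0<f([m])$. For all sufficiently large $n$ there is a deterministic $(\lambda,1)$-smooth mechanism with the following property. When $m$ copies are run simultaneously, with $n$ bidders of valuation $f$ and two additive bidders, some mixed Nash equilibrium has welfare at most $(\rho_\lambda(f)+\varepsilon)\mathrm{OPT}$. Moreover, for any fixed $\mu'$ and sufficiently large $n$, the composition is not $(\rho_\lambda(f)+\varepsilon,\mu')$-smooth.*

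*Proof.* Rescale so that $f([m])=1$. Put
$$C=\frac2{1-\lambda},\qquad\Delta=n^{2/3},\qquad Q=\frac\Delta{1-\lambda}.$$

*The mechanism.* There are $n$ regular players and two *blockers*. Each player is either served or not, and any set of players can be served. A valuation assigns an arbitrary nonnegative value to being served, and zero to not being served. Any player may withdraw, in which case she is not served and pays nothing. The other actions are as follows.

- A blocker may play *soft* or *hard*, and is served in either case. Hard costs $Q$. Soft costs $Q$ if the other blocker plays hard, and is free otherwise. When the first blocker plays hard, she also names a set $A\subseteq[n]$.
- A regular player may *buy*, in which case she is served and pays 2.
- A regular player $i$ may submit a free *claim* $q\in[0,C]^n$. She is then served unless the first blocker has named a set $A$ with $i\in A$ and
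$$q(A)\le(1-\lambda)|q|+\Delta.\tag{8}$$

*Smoothness.* Fix the players' values, and write $w_i$ for that of regular player $i$. The optimum is the sum of all values. Let $\ell\in\{0,1,2\}$ be the number of hard blockers in a profile $a$, so that $R(a)\ge\ell Q$.

Each blocker deviates to soft with probability $\lambda$ and withdraws otherwise. Their utilities sum to $\lambda$ times their total value, minus $\lambda\ell Q$.

A regular player with $w_i\ge C$ buys and obtains $w_i-2\ge\lambda w_i$. Every other regular player submits the claim $q$ with $q_k=w_k\mathbf 1[w_k<C]$. The claimants' utilities sum to $|q|$, unless a set satisfying (8) has been named. In that case $\ell\ge1$, and they sum to
$$|q|-q(A)\ge\lambda|q|-\Delta\ge\lambda|q|-(1-\lambda)\ell Q.$$
In all cases the total is at least $\lambda\,\mathrm{OPT}-\ell Q\ge\lambda\,\mathrm{OPT}-R(a)$.

*The equilibrium.* The regular players have valuation $f$. Each blocker has additive value $Q$ per copy and plays hard in every copy. The first blocker draws independent sets $S_1,\dots,S_n$ from a distribution that attains $f^-(\lambda)$ and has marginals exactly $\lambda$. In copy $j$ she names $A^j=\{i:j\notin S_i\}$. Every action gives a blocker utility zero, so both are best-responding.

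The outcome of a regular player depends only on her own action and that of the first blocker. Let each regular player choose a pure best response. One exists because a claim matters only through the family of sets $A$ satisfying (8), and there are finitely many such families. The resulting profile is a Nash equilibrium.

*Its welfare.* A best response never buys, since buying costs more than $f([m])$. For a fixed claim $q$ in copy $j$, the quantity $q(A^j)$ is a sum of independent variables. Its mean is $(1-\lambda)|q|$ and its variance is at most $nC^2$. By Chebyshev's inequality, (8) fails with probability at most $C^2n^{-1/3}$.

If (8) holds for all of player $i$'s claims, she is served only in copies that belong to $S_i$. Her expected value is therefore at most $f^-(\lambda)+mC^2n^{-1/3}$. The welfare is at most
$$n\rho_\lambda(f)+mC^2n^{2/3}+2mQ=n\rho_\lambda(f)+O(n^{2/3}),$$
while $\mathrm{OPT}\ge n$. This proves the first claim.

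The revenue at this equilibrium is $2mQ=O(n^{2/3})$. If the composition were $(\rho_\lambda(f)+\varepsilon,\mu')$-smooth, the equilibrium utilities would sum to at least $(\rho_\lambda(f)+\varepsilon)n-O(n^{2/3})$. For large $n$ this exceeds the welfare, a contradiction. ∎

Theorems 3.5, 5.4 and 6.1 together give the following.

**Corollary 6.2.** *Fix $\lambda\in(0,1)$.*

*(a) For admissible subadditive valuations, the worst-case equilibrium efficiency of $m$ simultaneous $(\lambda,1)$-smooth mechanisms is $(1+o(1))\ln\frac1{1-\lambda}/\ln m$.*

*(b) If a monotone set function with $f(\emptyset)=0$ is not XOS, then some restriction of it, together with additive bidders, makes a composition of $(\lambda,1)$-smooth mechanisms less than $\lambda$-efficient.*

For (b), restrict $f$ to a set at which it has no supporting additive function. Part (a) shows that Theorem 5.1 is false if the word "separably" is removed.

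## 7 Weak Smoothness

In [17], a mechanism is weakly $(\lambda,\mu_1,\mu_2)$-smooth if Definition 2.1 holds with $\mu R(a)$ replaced by $\mu_1R(a)+\mu_2Z(a)$. Here $Z(a)$ sums, over the players, the most each could pay using her current action while receiving her current allocation. *No-overbidding* requires that each player's term be at most her value, in expectation. Under this condition equilibria have efficiency at least $\lambda/(\mu_2+\max\{1,\mu_1\})$ [17, Theorem 7.4]. We define the separable version as in Definition 4.1.

**Theorem 7.1.** *Under subadditive admissible valuations, a composition of separably weakly $(\lambda,\mu_1,\mu_2)$-smooth mechanisms is weakly $(\lambda/6,3\mu_1,3\mu_2)$-smooth. Every equilibrium without overbidding has efficiency at least $\lambda/\big(12(\mu_2+\max\{1,\mu_1\})\big)$.*

*Proof.* Lemma 4.3 holds with $\mu_1R(a)+\mu_2Z(a)$ in place of $\mu R(a)$, by the same proof. Since actions and allocations form products across mechanisms, $Z(a)=\sum_jZ^j(a^j)$. So (7) holds with the same replacement, and the rest of the proof of Theorem 5.1 is unchanged. ∎

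## 8 Budget Constraints

Suppose that player $i$ cannot pay more than $B_i$. The *effective welfare* of an allocation $x$ is $\sum_i\min\{v_i(x_i),B_i\}$. A deviation is *conservative* if it never pays more than the maximum of the valuation for which it was chosen.

We use [17, Theorem 8.2]. It applies to a mechanism that is $(\lambda,\mu)$-smooth through conservative deviations, on a valuation class closed under $v\mapsto\min\{v,B\}$. It states that the social welfare at equilibrium is at least $\lambda/\max\{1,\mu\}$ times the expected optimal effective welfare.

**Theorem 8.1.** *If the deviations of the individual mechanisms in Theorem 5.1 are conservative, then with budgets every equilibrium has social welfare at least $\lambda/(12\max\{1,\mu\})$ times the expected optimal effective welfare.*

*Proof.* The deviation built in Theorem 5.1 pays at most $w_{ij}$ in mechanism $j$. By Lemma 5.2, $\sum_jw_{ij}\le v_i(x_i)/2$, so it is conservative. Capping preserves set-monotonicity and subadditivity. It also preserves admissibility, with the same progress functions, because $\min\{\mathbb Ef(S),B\}\ge\mathbb E\min\{f(S),B\}$. Apply the cited theorem and compute the constant as in Theorem 5.1. ∎

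## 9 Applications

The smoothness parameters below are proved in the appendix of [17]. In each of those proofs, the deviation of player $i$ is determined by her optimal allocation $x_i$ and her value $h_i(x_i)$ for it, and is conservative. Theorems 5.1 and 8.1 therefore apply.

| Mechanism | $(\lambda,\mu)$ | Case of Lemma 3.2 | Price of anarchy at most |
|---|---|---|---|
| First-price item auction | $(1-1/e,\,1)$ | (a) | $19$ |
| All-pay item auction | $(1/2,\,1)$ | (a) | $24$ |
| First-price pay-per-impression position auction | $(1/2,\,1)$ | (b) | $24$ |
| First-price multi-unit auction | $((1-1/e)/2,\,1)$ | (c) | $38$ |
| Proportional bandwidth allocation | $(2-\sqrt3,\,1)$ | (c) | $45$ |
| First-price greedy $c$-approximate combinatorial auction | $(1-1/e,\,c)$ | (b) | $19c$ |
| Public project auction with $d$ participants | $((1-e^{-d})/d,\,1)$ | (a) | $19d$ |

A market that mixes these formats has the largest of the corresponding bounds. For example, any collection of mechanisms from the first five rows has price of anarchy at most 45 for subadditive admissible bidders.

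Better constants are known for markets consisting only of item auctions or only of proportional allocation [3, 11, 14], and for a single multi-unit auction [5]. Theorem 5.1 removes the need for a separate analysis of each format and each mixture.

The constant 12 cannot be lowered below 2. Consider one player, and let each mechanism serve her for free with probability $\lambda$. Such a mechanism is separably $(\lambda,0)$-smooth. Let her value be 2 for the full set and 1 for every other nonempty set. The efficiency is at most $(1+\lambda^m)/2$, and we may let $m\to\infty$ and then $\lambda\to1$. We leave the best constant open.

## Appendix: Omitted Proofs

### Section 3: Valuations Across Mechanisms

**Proof of Lemma 3.2.** Fix a target $x$. For $j\notin J$ let $g_j\equiv0$. For $j\in J$, in cases (a), (b) and (c) respectively, let
$$g_j(y^j)=\mathbf 1[y^j=x^j],\qquad g_j(y^j)=\mathbf 1[y^j\succeq x^j],\qquad g_j(y^j)=\min\{y^j/x^j,1\}.$$
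Conditions 1 and 2 hold. For every $y$ and $j$,
$$v(y)\ge g_j(y^j)\,v(x^j,y^{-j})+(1-g_j(y^j))\,v(\bot_j,y^{-j}).$$
This follows from set-monotonicity when $j\notin J$ and in case (a), from monotonicity in case (b), and from monotonicity and concavity in case (c). Applying it to coordinates $1,\dots,m$ in turn gives condition 3. ∎

**Proof of Theorem 3.5.** (a) The random set that equals $J$ with probability $\lambda$ and is empty otherwise shows that $\rho_\lambda(f)\le\lambda$. Any pair feasible in (1) has $\alpha\le0$ and $\alpha+|w|\le f(J)$, and its objective is
$$(1-\lambda)\alpha+\lambda(\alpha+|w|).$$
This equals $\lambda f(J)$ exactly when $\alpha=0$ and $|w|=f(J)$.

(b) By [1] (see also [17, Theorem 3.7]), a monotone subadditive $f$ admits $w\ge0$ with $w(S)\le f(S)$ for all $S$ and $|w|\ge f(J)/H_m$. Taking $\alpha=0$ in (1) gives the first bound.

For the second, draw $k$ independent sets from a distribution attaining $f^-(\lambda)$. Their union is $J$ except with probability at most $m(1-\lambda)^k$. By subadditivity, $kf^-(\lambda)\ge(1-m(1-\lambda)^k)f(J)$.

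(c) The lower bound follows from (b) with $k=\lceil\ln(m\ln m)/\ln\frac1{1-\lambda}\rceil$.

For the upper bound we use a set cover function, the usual source of gaps between subadditive and XOS valuations [1]. Fix $\lambda'\in(\lambda,1)$ and put
$$N=\left\lceil\frac{\ln(4m)}{2(\lambda'-\lambda)^2}\right\rceil,\qquad t=\left\lfloor\frac{\ln(m/\ln^2m)}{\ln\frac1{1-\lambda'}}\right\rfloor.$$
Choose $N$ subsets of $[m]$ by placing each element in each subset independently with probability $\lambda'$. By Hoeffding's inequality and a union bound, with probability at least $3/4$ every element lies in at least $\lambda N$ of them.

A fixed collection of at most $t$ of the subsets covers $[m]$ with probability at most
$$\big(1-(1-\lambda')^t\big)^m\le e^{-\ln^2m}.$$
There are at most $N^t=e^{O(\ln m\ln\ln m)}$ such nonempty collections. So for large $m$ there is a family in which every element lies in at least $\lambda N$ sets and no $t$ sets cover $[m]$.

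Let $f(S)$ be the least number of sets of this family needed to cover $S$. Then $f$ is monotone and subadditive, and $f([m])\ge t+1$. A uniformly random member of the family has value at most 1 and contains each element with probability at least $\lambda$. Therefore
$$\rho_\lambda(f)\le\frac1{t+1}\le(1+o(1))\frac{\ln\frac1{1-\lambda'}}{\ln m}.$$
Since $\lambda'$ can be taken arbitrarily close to $\lambda$, the claim follows. ∎
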